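# A short proof of the non-universality of nodal lengths for arithmetic random waves

Claude

*Autonomous unpublished manuscript*

## 1. Introduction and main result

M. Rossi's thesis [15] contains several limit theorems for random eigenfunctions. We take as its main theorem the deepest of them, the non-central limit theorem for nodal lengths on the torus ([15, Theorem 8.1.1], joint with Marinucci, Peccati and Wigman [12]). We prove it in full in §§2–4, together with the variance asymptotics that the original proof imports. Section 5 is a complement, treating the main results of Chapters 5 and 7 of the thesis.

### 1.1. Arithmetic random waves

Let $\mathbb T=\mathbb R^2/\mathbb Z^2$, let $n\ge1$ be a sum of two squares, and set
$$\Lambda=\{\lambda\in\mathbb Z^2:|\lambda|^2=n\},\qquad \mathcal N_n=|\Lambda|,\qquad E_n=4\pi^2n .$$
We write $\lambda=\sqrt n\,e^{i\theta_\lambda}$ and $\Lambda^+=\{\lambda\in\Lambda:0\le\theta_\lambda<\pi\}$. Take independent standard complex Gaussian variables $a_\lambda$, $\lambda\in\Lambda^+$, so that $\mathbb E|a_\lambda|^2=1$, and put $a_{-\lambda}=\overline{a_\lambda}$. The *arithmetic random wave* is
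$$T(x)=\mathcal N_n^{-1/2}\sum_{\lambda\in\Lambda}a_\lambda e_\lambda(x),\qquad e_\lambda(x)=e^{2\pi i\langle\lambda,x\rangle}.$$
It satisfies $\Delta T=-E_nT$.

Let $\widehat\mu_n(k)=\mathcal N_n^{-1}\sum_{\lambda\in\Lambda}e^{-ik\theta_\lambda}$. Since $\Lambda$ is invariant under conjugation and multiplication by $i$,
$$\widehat\mu_n(1)=\widehat\mu_n(2)=\widehat\mu_n(3)=0,\qquad \widehat\mu_n(4)\in[-1,1].\tag{1}$$

### 1.2. Nodal length: mean and variance

Let $\mathcal L_n$ be the length of $T^{-1}(0)$. Rudnick and Wigman [16] found its mean, $\sqrt{E_n/8}$. Krishnapur, Kurlberg and Wigman [11] proved that
$$\operatorname{Var}\mathcal L_n\sim\frac{1+\widehat\mu_n(4)^2}{512}\,\frac{E_n}{\mathcal N_n^2}\qquad\text{as }\mathcal N_n\to\infty.\tag{2}$$
Both facts will follow from the proof below.

### 1.3. Main result

A tilde denotes normalization to mean zero and variance one. For independent standard Gaussian variables $X_1,X_2$, let
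$$\mathcal M_\eta=\frac{2-(1+\eta)X_1^2-(1-\eta)X_2^2}{2\sqrt{1+\eta^2}} .$$

**Theorem 1.1.** *Let $\{n_j\}$ be sums of two squares with $\mathcal N_{n_j}\to\infty$. Then (2) holds, and:*

1. *The laws of $\widetilde{\mathcal L}_{n_j}$ are relatively compact for weak convergence.*
2. *A subsequence $\widetilde{\mathcal L}_{n'_j}$ converges in law if and only if $|\widehat\mu_{n'_j}(4)|$ has a limit $\eta\in[0,1]$. The limit in law is then $\mathcal M_\eta$.*
3. *If $d$ is the Kolmogorov distance, or any distance metrizing weak convergence, then $d\big(\widetilde{\mathcal L}_{n_j},\mathcal M_{|\widehat\mu_{n_j}(4)|}\big)\to0$.*

### 1.4. Outline of the proof

We write $\|\cdot\|$ for the $L^2$ norm and $A\ll B$ for $A=O(B)$. If $F$ is a square-integrable function of a standard Gaussian vector, $F[q]$ is its projection on the $q$-th Wiener chaos. The symbols $F[\le q]$ and $F[\ge q]$ denote the corresponding sums. Thus $F[\le q]$ is the orthogonal projection of $F$ on the polynomials of degree at most $q$.

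Set $m=|\Lambda^+|=\mathcal N_n/2$ and $\kappa=\sqrt{E_n/2}$. For $\lambda\in\Lambda^+$, set
$$\omega_\lambda=e^{2i\theta_\lambda},\qquad Y_\lambda=|a_\lambda|^2-1,\qquad K_\lambda=\tfrac12(Y_\lambda^2-2Y_\lambda-1).$$
The theorem follows from two propositions and the classical central limit theorem.

**Proposition 1.2.** *The length $\mathcal L_n$ is square integrable, and $\|\mathcal L_n[\ge6]\|\ll\kappa\,m^{-5/4}$.*

**Proposition 1.3.** *With all indices in $\Lambda^+$,*
$$\mathcal L_n[\le5]=\frac\kappa2-\frac{\kappa}{32m^2}\Big(\sum_{\lambda\ne\lambda'}\omega_\lambda\overline{\omega_{\lambda'}}\,Y_\lambda Y_{\lambda'}+\sum_\lambda K_\lambda\Big).$$

The usual starting point is the formal identity $\mathcal L_n=\int\delta_0(T)|\nabla T|$. Its integrand has infinite variance, which is what makes Proposition 1.2 delicate. We use the divergence theorem to replace it by an integrand of *finite* variance. One correlation inequality then bounds all the higher chaoses together. Proposition 1.3 is read off from the expected length, viewed as a function of the variances of the $a_\lambda$.

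Besides basic properties of Wiener chaos, we use two standard facts.

**(R)** *Rice's formula for the mean* [3, Theorem 6.8]. Let $f$ be a smooth centered stationary Gaussian field on $\mathbb T$, with $(f(x),\nabla f(x))$ nondegenerate, and let $p$ be the density of $f(x)$. The expected length of $\{f=z\}$ per unit area is $p(z)\,\mathbb E|\nabla f(x)|$. The same holds for isotropic fields on $\mathbb S^2$.

**(Z)** *A nonzero vector is a sum of two elements of $\Lambda$ in at most one way, up to order* (cf. Zygmund [20]). Indeed, a chord other than a diameter is determined by its midpoint.

### 1.5. Related works

The proof in [12, 15] approximates the Dirac mass, computes the Hermite coefficients of the Euclidean norm, and evaluates six integrals to obtain $\mathcal L_n[4]$. That this term dominates is deduced from (2), whose proof in [11] is a long analysis of the two-point Kac–Rice density.

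The closest earlier proof is that of Peccati and Rossi [14], who establish Proposition 1.2 directly. They partition the torus into small squares, separate singular from nonsingular pairs of squares, and use a local two-point Kac–Rice estimate and a theorem of Bombieri and Bourgain [4]. Stecconi and Todino [17] simplified the chaotic expansion, but their bound for the $q$-th term carries a factor $2^q$ and does not control the tail. Our proof needs no two-point density, singular set, approximation of $\delta_0$, Hermite coefficients or incidence theorem.

Its ingredients have the following sources.

- The identity in Lemma 2.2 is a form of the closed Kac–Rice formula of Angst and Poly [1, Proposition 5]; see also Jubin [10]. Lemma 2.1 is a version of the inequalities of Gebelein [8] and Arcones [2]. The main point of this note is that the two can be combined, a step we have not found in the literature.
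- Lemma 2.3 is the Bombieri–Bourgain bound, originally derived from the Szemerédi–Trotter theorem. Our elementary proof uses the interlacing of triples found by Cushman, Demeter and Wu [6], and a count of nearby pairs in the spirit of [5, 6, 7]. Sharper bounds are proved in [6, 19], but we do not need them.
- Varying the variances of the coefficients in a formula for the mean is also used for random eigenfunctions in the recent preprint [21], of which we have seen only excerpts. We claim no priority for this device.

### 1.6. Plan

Sections 2 and 3 prove Propositions 1.2 and 1.3. Section 4 concludes the proof of Theorem 1.1, and §5 turns to the sphere.

## 2. The higher chaotic components

### 2.1. A correlation inequality

Let $\gamma_k$ be the standard Gaussian measure on $\mathbb R^k$.

**Lemma 2.1.** *Let $x$ range over a space with a probability measure $dx$. Let $U(x)$ be linear in a fixed standard Gaussian vector, measurable in $x$, and of law $\gamma_k$ for each $x$. Let $\rho(x,y)$ be the operator norm of $R(x,y)=\mathbb E[U(x)U(y)^\top]$. If $\Phi\in L^2(\gamma_k)$ and $F=\int\Phi(U(x))\,dx$, then $F\in L^2$ and*
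$$\|F[\ge q]\|^2\le\|\Phi\|^2\iint\rho(x,y)^q\,dx\,dy .$$

*Proof.* Jensen's inequality gives $\|F\|\le\|\Phi\|$. Let $\Phi=\sum_p\Phi_p$ be the Hermite expansion. Then $\Phi_p(U(x))$ is the Wick polynomial $\langle\varphi_p,:\!U(x)^{\otimes p}\!:\rangle$ for a symmetric tensor $\varphi_p$ with $p!\,|\varphi_p|^2=\|\Phi_p\|^2$. It lies in the $p$-th chaos, so $F[p]=\int\Phi_p(U(x))\,dx$. By Wick's formula [9, Theorem 3.9],
$$\mathbb E\big[\Phi_p(U(x))\Phi_p(U(y))\big]=p!\,\langle\varphi_p,R(x,y)^{\otimes p}\varphi_p\rangle\le\rho(x,y)^p\|\Phi_p\|^2 .$$
By Cauchy–Schwarz, $\rho\le1$. Integrate and sum over $p\ge q$. ∎

### 2.2. A square-integrable density for the length

Let $D_i=\kappa^{-1}\partial_i$, so that $(D_1^2+D_2^2)T=-2T$. Define
$$Z=(Z_0,Z_1,Z_2)=(T,D_1T,D_2T),\qquad P=\tfrac12(D_1^2-D_2^2)T,\qquad Q=D_1D_2T,$$
and let $U_\pm=(Z,P\pm Q)\in\mathbb R^4$.

The four components of $U_\pm$ are obtained from $T$ by multiplying $a_\lambda$ by $\psi(\theta_\lambda)$, where $\psi(\theta)$ is, respectively,
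$$1,\qquad i\sqrt2\cos\theta,\qquad i\sqrt2\sin\theta,\qquad-(\cos2\theta\pm\sin2\theta).$$
The entries of $\mathbb E[U_\pm(x)U_\pm(y)^\top]$ are therefore
$$\frac1{2m}\sum_{\lambda\in\Lambda}(\psi\overline{\psi'})(\theta_\lambda)\,e_\lambda(x-y)=\frac1m\operatorname{Re}\sum_{\lambda\in\Lambda^+}(\psi\overline{\psi'})(\theta_\lambda)\,e_\lambda(x-y),\tag{3}$$
where $\psi,\psi'$ run over this list, and $|\psi\overline{\psi'}|\le2$.

The four multipliers are orthonormal for $d\theta/2\pi$. Their products are trigonometric polynomials of degree at most $3$, except for $(\cos2\theta\pm\sin2\theta)^2=1\pm\sin4\theta$. By (1), each product has the same average over $\Lambda$ as over the circle. Hence $U_+(x)$ and $U_-(x)$ each have law $\gamma_4$.

**Lemma 2.2.** *For $(z,w)\in\mathbb R^3\times\mathbb R$, let*
$$\Phi_\pm(z,w)=-\mathbf 1_{\{z_0<0\}}\Big(\frac{z_0}{|z|}+w\,\frac{z_1^2-z_2^2\pm2z_1z_2}{2|z|^3}\Big).$$
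*Then $\Phi_\pm\in L^2(\gamma_4)$ and, almost surely,*
$$\mathcal L_n=\kappa\int_{\mathbb T}\Phi_+(U_+(x))\,dx+\kappa\int_{\mathbb T}\Phi_-(U_-(x))\,dx .$$

*Proof.* We have $|\Phi_\pm|\le1+|w|/|z|$, and $|z|^{-2}$ is locally integrable in $\mathbb R^3$. This proves the first claim.

For the same reason, $\int_{\mathbb T}|Z(x)|^{-2}dx$ has finite mean. If $Z(x_0)=0$, then $|Z(x)|=O(|x-x_0|)$ and this two-dimensional integral diverges. So almost surely $Z$ vanishes nowhere.

Then $\{T<0\}$ has smooth boundary $T^{-1}(0)$. The vector field $V=(Z_1,Z_2)/|Z|$ is smooth on $\mathbb T$, and on that boundary it is the outer unit normal. The divergence theorem gives $\mathcal L_n=\int_{\{T<0\}}\operatorname{div}V$. Finally,
$$\frac{\operatorname{div}V}{\kappa}=-\frac{2Z_0}{|Z|}-\frac{\sum_{i,j=1}^2Z_iZ_j(D_iD_jT+\delta_{ij}T)}{|Z|^3}=-\frac{2Z_0}{|Z|}-\frac{P(Z_1^2-Z_2^2)+2QZ_1Z_2}{|Z|^3},$$
which equals $\Phi_+(U_+)+\Phi_-(U_-)$ on $\{T<0\}$. ∎

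### 2.3. The sixth moment

**Lemma 2.3.** *If $|c_\lambda|\le1$, then $\displaystyle\int_{\mathbb T}\Big|\sum_{\lambda\in\Lambda^+}c_\lambda e_\lambda\Big|^6\ll m^{7/2}$.*

*Proof.* By a *triple* we mean $(\lambda_1,\lambda_2,\lambda_3)\in(\Lambda^+)^3$ with angles $\theta_1\le\theta_2\le\theta_3$. Let $k_v$ be the number of triples with sum $v$. By Parseval's identity for the cube of the exponential sum, the integral is at most $36\sum_vk_v^2$.

*Step 1: for two triples with the same sum, $(\theta_1'-\theta_1)(\theta_3'-\theta_3)\ge0$.* Put $s_k=\sin\frac{\theta'_k-\theta_k}2$ and $\phi_k=\frac{\theta_k+\theta_k'}2$. Then $s_k$ has the sign of $\theta_k'-\theta_k$, and $0\le\phi_1\le\phi_2\le\phi_3<\pi$. Since $e^{i\theta'_k}-e^{i\theta_k}=2is_ke^{i\phi_k}$, we have $\sum_ks_ke^{i(\phi_k-\phi_2)}=0$. The imaginary part reads
$$s_1\sin(\phi_2-\phi_1)=s_3\sin(\phi_3-\phi_2).$$
Both sines are nonnegative. If $s_1s_3<0$, both must vanish, so $\phi_1=\phi_3$. This forces $\theta_1=\theta_3$ and $\theta_1'=\theta_3'$, hence $s_1=s_3$, a contradiction.

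*Step 2: counting.* Let $h=\lceil\sqrt m\,\rceil$. Cut $\Lambda^+$ into at most $h$ blocks of at most $h$ consecutive points, numbered by increasing angle. The *type* of a triple is the pair $(b_1,b_3)$ of block numbers of $\lambda_1$ and $\lambda_3$.

By Step 1, the types of the triples with a given sum form a chain for the coordinatewise order. They have distinct values of $b_1+b_3$, so there are at most $2h$ of them. By Cauchy–Schwarz,
$$\sum_vk_v^2\le2h\cdot\#\{\text{ordered pairs of triples with the same sum and type}\}.$$

Consider such a pair. If $\lambda_2=\lambda_2'$, then $\lambda_1+\lambda_3=\lambda_1'+\lambda_3'\neq0$, and the triples coincide by (Z). This accounts for at most $m^3$ pairs. For the others, there are at most $(mh)^2$ choices of $\lambda_1,\lambda_1',\lambda_3,\lambda_3'$. These determine the nonzero vector $\lambda_2-\lambda_2'$, and (Z) leaves at most two choices of $(\lambda_2,\lambda_2')$. Hence
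$$\sum_vk_v^2\le2h(m^3+2m^2h^2)\ll m^{7/2}.\qquad∎$$

### 2.4. Proof of Proposition 1.2

For each of $U_\pm$, the norm $\rho(x,y)$ is at most the sum of the absolute values of the sixteen entries (3). Lemma 2.3 gives $\iint\rho^6\ll m^{-6}m^{7/2}=m^{-5/2}$. Now apply Lemma 2.1 with $q=6$ to the two integrals in Lemma 2.2. ∎

## 3. The lower chaotic components

*Proof of Proposition 1.3.*

*Step 1: symmetry.* Changing the sign of $T$, or translating it, preserves $\mathcal L_n$. These operations act on the coefficients by the orthogonal maps $a_\lambda\mapsto-a_\lambda$ and $a_\lambda\mapsto e_\lambda(x)a_\lambda$, so they also preserve the polynomial $\mathcal L_n[\le5]$. This polynomial therefore contains only monomials $a_{\lambda_1}\cdots a_{\lambda_q}$, $\lambda_i\in\Lambda$, with $q\in\{0,2,4\}$ and $\sum_i\lambda_i=0$.

By (Z), such frequencies split into opposite pairs. So $\mathcal L_n[\le5]$ is a polynomial of degree at most two in the independent exponential variables $|a_\lambda|^2$, $\lambda\in\Lambda^+$. The first four moments of $Y_\lambda$ are $0,1,2,9$, so an orthonormal basis of these polynomials is
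$$1,\qquad Y_\lambda,\qquad Y_\lambda Y_{\lambda'}\ \ (\theta_\lambda<\theta_{\lambda'}),\qquad K_\lambda.\tag{4}$$
It remains to find the inner products of $\mathcal L_n$ with these elements.

*Step 2: changing the variances.* For small $t\in\mathbb R^{\Lambda^+}$, let $T^t$ be obtained from $T$ by multiplying $a_{\pm\lambda}$ by $\sqrt{1+t_\lambda}$. Its expected nodal length is
$$A(t)=\mathbb E\Big[\mathcal L_n\prod_{\lambda\in\Lambda^+}r_\lambda\Big],$$
where $r_\lambda$ is the ratio of the new density of $a_\lambda$ to the old one:
$$r_\lambda=\frac1{1+t_\lambda}\exp\frac{t_\lambda|a_\lambda|^2}{1+t_\lambda}=1+t_\lambda Y_\lambda+t_\lambda^2K_\lambda+\cdots .$$
Near $t=0$, each $t$-derivative of the product is bounded by a multiple of $\exp(\frac14\sum_{\Lambda^+}|a_\lambda|^2)\in L^2$. Since $\mathcal L_n\in L^2$, we may differentiate under the expectation. The inner products of $\mathcal L_n$ with (4) are thus the coefficients of $1$, $t_\lambda$, $t_\lambda t_{\lambda'}$ and $t_\lambda^2$ in the Taylor expansion of $A$.

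*Step 3: the mean.* The stationary field $T^t$ has variance $\sigma^2=m^{-1}\sum_\lambda(1+t_\lambda)$. Its derivative in the direction $e^{i\alpha}$ has variance
$$\frac{2\kappa^2}m\sum_\lambda(1+t_\lambda)\cos^2(\theta_\lambda-\alpha)=\kappa^2\sigma^2\big(1+\operatorname{Re}(\zeta e^{-2i\alpha})\big),\qquad\zeta=\frac{\sum_\lambda t_\lambda\omega_\lambda}{m+\sum_\lambda t_\lambda}.$$
Here we used $\sum_\lambda\omega_\lambda=0$, which follows from (1). Apply (R), together with $|v|=\frac14\int_0^{2\pi}|\langle v,e^{i\alpha}\rangle|\,d\alpha$ and $\mathbb E|X_1|=\sqrt{2/\pi}$. For fixed $n$, as $t\to0$, we obtain
$$A(t)=\frac\kappa{4\pi}\int_0^{2\pi}\sqrt{1+\operatorname{Re}(\zeta e^{-2i\alpha})}\,d\alpha=\frac\kappa2-\frac{\kappa}{32m^2}\Big|\sum_\lambda t_\lambda\omega_\lambda\Big|^2+O(|t|^3).$$
By Step 2, replacing $t_\lambda t_{\lambda'}$ by $Y_\lambda Y_{\lambda'}$ and $t_\lambda^2$ by $K_\lambda$ in this Taylor polynomial gives $\mathcal L_n[\le5]$. ∎

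## 4. End of the proof of Theorem 1.1

Let $G_n=m^{-1/2}\sum_{\lambda\in\Lambda^+}\omega_\lambda Y_\lambda$. Proposition 1.3 gives $\mathbb E\mathcal L_n=\kappa/2$ and
$$\frac{32m}\kappa(\mathcal L_n-\mathbb E\mathcal L_n)=1-|G_n|^2+\frac1m\sum_\lambda(Y_\lambda^2-1-K_\lambda)+\frac{32m}\kappa\mathcal L_n[\ge6].$$
The average on the right has independent, identically distributed, centered terms, so its norm is $O(m^{-1/2})$. By Proposition 1.2,
$$\Big\|\frac{32m}\kappa(\mathcal L_n-\mathbb E\mathcal L_n)-\big(1-|G_n|^2\big)\Big\|\ll m^{-1/4}.\tag{5}$$
Expanding the sums, we find
$$\mathbb E|G_n|^2=1,\qquad\mathbb EG_n^2=\widehat\mu_n(4),\qquad\mathbb E|G_n|^4=2+\widehat\mu_n(4)^2+6/m .$$
Hence $\|1-|G_n|^2\|^2=1+\widehat\mu_n(4)^2+6/m$, and (5) yields (2).

Every subsequence of $\{n_j\}$ has a further subsequence along which $\widehat\mu_n(4)$ tends to some $\tau\in[-1,1]$. The real and imaginary parts of $G_n$ are uncorrelated, with variances $(1\pm\widehat\mu_n(4))/2$. The third absolute moments of its summands add up to $O(m^{-1/2})$. Along this further subsequence, Lyapunov's central limit theorem gives
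$$G_n\xrightarrow{d}\sqrt{\tfrac{1+\tau}2}\,X_1+i\sqrt{\tfrac{1-\tau}2}\,X_2 .$$
By (5) and (2), $\widetilde{\mathcal L}_n\xrightarrow{d}\mathcal M_\tau$, which has the same law as $\mathcal M_{|\tau|}$. This proves Part 1 and the sufficiency in Part 2.

The support of $\mathcal M_\eta$ has right endpoint $(1+\eta^2)^{-1/2}$, so these laws are distinct for $\eta\in[0,1]$. If $\widetilde{\mathcal L}_{n_j'}$ converges in law, then $|\widehat\mu_{n_j'}(4)|$ has only one limit point. This completes Part 2.

Along the further subsequence above, $\mathcal M_{|\widehat\mu_n(4)|}$ also converges in law to $\mathcal M_{|\tau|}$. The limit has a continuous distribution function, so both convergences hold in the Kolmogorov distance too. By the triangle inequality, the distance in Part 3 tends to zero along a further subsequence of every subsequence, and hence along $\{n_j\}$. ∎

## 5. Final remarks: the spherical case

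Lemma 2.1 also gives short proofs of [15, Theorems 5.1.1 and 7.1.1]. Let $T_\ell$ be the unit-variance Gaussian spherical harmonic of degree $\ell\ge2$ on $\mathbb S^d$, $d\ge2$. Constants may now depend on $d$ and on the level $z$.

**Theorem 5.1.** *Fix $z\ne0$ and let $\ell\to\infty$.*

*(a) The volume $S_\ell$ of $\{T_\ell>z\}$ satisfies $d_W(\widetilde S_\ell,X_1)\ll\ell^{-1/2}$, where $d_W$ is the Wasserstein distance.*

*(b) For $d=2$, the length $L_\ell$ of $\{T_\ell=z\}$ satisfies $\widetilde L_\ell\xrightarrow{d}X_1$.*

*Proof.* Integrals over the sphere are taken with total mass one. The field $T_\ell$ is linear in a standard Gaussian vector $g\in\mathbb R^\nu$, where $\nu\asymp\ell^{d-1}$, and $\int T_\ell=0$, $\int T_\ell^2=|g|^2/\nu$. Its covariance at distance $\vartheta$ is a normalized Gegenbauer polynomial. By [18, Theorem 7.32.2] this is $O(b)$, where $b=(1+\ell\sin\vartheta)^{-(d-1)/2}$. For $q\ge2$, polar coordinates give $\nu\iint b^q\ll\int_0^\pi(1+\ell\sin\vartheta)^{1-q/2}d\vartheta$. Thus
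$$\nu\iint b^3\ll\ell^{-1/2},\qquad\nu\iint b^5\ll\ell^{-1}.\tag{6}$$

(a) Let $H_q$ be the Hermite polynomials. Since $\mathbb E[\mathbf 1_{\{X_1>z\}}H_2(X_1)]=ze^{-z^2/2}/\sqrt{2\pi}\neq0$, a multiple $F$ of $S_\ell-\mathbb ES_\ell$ satisfies
$$F[1]=0,\qquad F[2]=\frac{|g|^2-\nu}{\sqrt{2\nu}},\qquad F[q]=c_q\sqrt\nu\int H_q(T_\ell),$$
with $c_q$ independent of $\ell$. Lemma 2.1 and (6) give $\|F[\ge3]\|^2\ll\ell^{-1/2}$ and $\|F[\ge5]\|\ll\ell^{-1/2}$. In particular $\|F\|=1+O(\ell^{-1/2})$, and it suffices to treat the centered polynomial $F[\le4]$.

The Malliavin–Stein inequality [13, Theorem 3.1] states, with gradients taken in $g$, that
$$d_W(F[\le4],X_1)\le\mathbb E\Big|1-\sum_{p,q=2}^4\frac1q\langle\nabla F[p],\nabla F[q]\rangle\Big| .$$
The term $p=q=2$ is $|g|^2/\nu$, which is within $O(\nu^{-1/2})$ of $1$ in $L^2$. The terms with $p,q\ge3$ are $O(\ell^{-1/2})$ in $L^1$, because $\mathbb E|\nabla F[q]|^2=q\|F[q]\|^2$. For the mixed terms, with $q=3,4$,
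$$\langle\nabla F[2],\nabla F[q]\rangle=\sqrt2\,c_q\int T_\ell H_q'(T_\ell)=\sqrt2\,c_q\,q\int\big(H_q+(q-1)H_{q-2}\big)(T_\ell).$$
This is $O(\nu^{-1/2})$ in $L^2$: use Lemma 2.1 and (6) for $H_3,H_4$, and the formulas for $\int T_\ell$ and $\int T_\ell^2$ for $H_1,H_2$. As $\nu\gg\ell$, (a) follows.

(b) Let $\kappa^2=\ell(\ell+1)/2$. Define $Z,P,Q$ as in §2.2, using covariant derivatives in a measurable orthonormal frame. By invariance under rotations about $x$, the vector $U=(Z,P/\sigma,Q/\sigma)$ has law $\gamma_5$, where $\sigma^2=\operatorname{Var}P$. Bochner's identity $\int|\nabla^2T_\ell|^2=\int(\Delta T_\ell)^2-\int|\nabla T_\ell|^2$ gives $\sigma^2=\frac12-\frac1{\ell(\ell+1)}\in[\frac13,\frac12]$.

Repeat the proof of Lemma 2.2 with $V=(Z_1,Z_2)/|(Z_0-z,Z_1,Z_2)|$. It gives $L_\ell=\kappa\int\Phi_\ell(U)$, where
$$|\Phi_\ell(u)|\ll\frac{1+|u|}{|(u_0-z,u_1,u_2)|}\in L^2(\gamma_5).$$
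The covariance kernel is a Laplace eigenfunction on $\mathbb S^2\times\mathbb S^2$ with eigenvalue $O(\ell^2)$, and $b$ varies by a bounded factor on balls of radius $1/\ell$. Interior elliptic estimates on these balls show that the $j$-th derivatives of the kernel are $O(\ell^jb)$ for $j\le4$. Hence $\rho\ll b$, and Lemma 2.1 with (6) gives $\|L_\ell[\ge3]\|^2\ll\kappa^2\ell^{-3/2}$.

Rotations preserve $L_\ell$ and act irreducibly on $\mathbb R^\nu$, so $L_\ell[1]=0$ and $L_\ell[2]=c\,(|g|^2-\nu)$ for some number $c$. By (R), the expected length of $\{sT_\ell=z\}$ is $2\pi\kappa e^{-z^2/(2s^2)}$. Differentiating at $s=1$, as in §3, gives
$$2\nu c=\mathbb E\big[L_\ell(|g|^2-\nu)\big]=2\pi\kappa z^2e^{-z^2/2}.$$
Thus $\|L_\ell[2]\|^2\asymp\kappa^2/\ell$, so the second chaos dominates. The central limit theorem for $|g|^2$ concludes the proof. ∎

## Bibliography

[1] J. Angst, G. Poly, *On the absolute continuity of random nodal volumes*, Ann. Probab. 48 (2020); arXiv:1811.04795.

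[2] M. A. Arcones, *Limit theorems for nonlinear functionals of a stationary Gaussian sequence of vectors*, Ann. Probab. 22 (1994).

[3] J.-M. Azaïs, M. Wschebor, *Level Sets and Extrema of Random Processes and Fields*, Wiley, 2009.

[4] E. Bombieri, J. Bourgain, *A problem on sums of two squares*, Int. Math. Res. Not. (2015).

[5] P. J. Bradshaw, B. Hanson, M. Rudnev, *Higher convexity and iterated second moment estimates*, arXiv:2104.11330.

[6] A. Cushman, C. Demeter, S. Wu, *Near optimal three-fold additive energy bound for points on convex curves*, arXiv:2608.12316.

[7] M. Z. Garaev, *On lower bounds for the $L_1$-norm of exponential sums*, Math. Notes 68 (2000).

[8] H. Gebelein, *Das statistische Problem der Korrelation als Variations- und Eigenwertproblem und sein Zusammenhang mit der Ausgleichsrechnung*, Z. Angew. Math. Mech. 21 (1941).

[9] S. Janson, *Gaussian Hilbert Spaces*, Cambridge University Press, 1997.

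[10] B. Jubin, *Intrinsic volumes of sublevel sets*, arXiv:1903.01592.

[11] M. Krishnapur, P. Kurlberg, I. Wigman, *Nodal length fluctuations for arithmetic random waves*, Ann. of Math. 177 (2013).

[12] D. Marinucci, G. Peccati, M. Rossi, I. Wigman, *Non-universality of nodal length distribution for arithmetic random waves*, Geom. Funct. Anal. 26 (2016).

[13] I. Nourdin, G. Peccati, *Stein's method on Wiener chaos*, Probab. Theory Related Fields 145 (2009).

[14] G. Peccati, M. Rossi, *Quantitative limit theorems for local functionals of arithmetic random waves*, arXiv:1702.03765.

[15] M. Rossi, *The geometry of spherical random fields*, PhD thesis, Università di Roma Tor Vergata; arXiv:1603.07575.

[16] Z. Rudnick, I. Wigman, *On the volume of nodal sets for eigenfunctions of the Laplacian on the torus*, Ann. Henri Poincaré 9 (2008).

[17] M. Stecconi, A. P. Todino, *New chaos decomposition of Gaussian nodal volumes*, arXiv:2505.22350.

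[18] G. Szegő, *Orthogonal Polynomials*, 4th ed., American Mathematical Society, 1975.

[19] G. Xie, C. Zhang, *Sharp bounds for toral eigenfunctions and threefold additive energy on circles*, arXiv:2610.37423.

[20] A. Zygmund, *On Fourier coefficients and transforms of functions of two variables*, Studia Math. 50 (1974).

[21] *Second-order Gaussian kinematic formulas for random eigenfunctions*, preprint, arXiv:2612.36792.
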